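\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Ja}{\mathfrak{A}}
\newcommand{\Jb}{\mathfrak{B}}
\newcommand{\Jn}{\mathfrak{N}}
\newcommand{\Js}{\mathfrak{S}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tr}{\operatorname{Tr}}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}

\begin{document}

\title{A rigid nilpotent Jordan algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a complex nilpotent Jordan algebra of dimension $9$ whose
orbit is open in the variety of all $9$-dimensional Jordan algebras.
Hence the Jordan analogue of Vergne's conjecture is false. We deduce that
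in every dimension $n\geq9$ there is a rigid Jordan algebra whose second
cohomology group does not vanish, which solves another open problem.
We also locate the new open orbit in the stratification defined by the
moment map, and show that it contains no soliton.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to settle two questions about the irreducible
components of the variety of complex Jordan algebras. The first asks whether
a nilpotent Jordan algebra can be rigid. The second asks whether the second
cohomology group of a rigid Jordan algebra has to vanish. One algebra
answers both. It is a perturbation of a soliton in the sense of Gorodski,
Kashuba and Martin~\cite{GKM}, and the grading of this soliton reduces the
proof of rigidity to a short calculation by hand.

\subsection{Basic setup}

All algebras are finite-dimensional over $\C$. We write $\mathcal J_n$ for
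the affine variety of commutative multiplications on $\C^n$ that satisfy the
Jordan identity $a^2(ab)=a(a^2b)$. The orbits of $G=GL(n,\C)$ in
$\mathcal J_n$ are the isomorphism classes. An algebra is \emph{rigid} if its
orbit is Zariski-open in $\mathcal J_n$. In this case the orbit closure is an
irreducible component, and the algebra is not a degeneration of any
non-isomorphic Jordan algebra.

Let $\Ja$ be a Jordan algebra and let $\eps^2=0$. A symmetric bilinear map
$\phi:\Ja\times\Ja\to\Ja$ is a \emph{cocycle} if
\begin{equation}\label{star}
 a*b=ab+\eps\,\phi(a,b)
\end{equation}
defines a Jordan product on $\Ja[\eps]=\Ja\otimes\C[\eps]$. The
\emph{coboundaries} are the cocycles
\[ \delta f(a,b)=f(a)b+af(b)-f(ab),\qquad f\in\mathrm{End}(\Ja), \]
and $H^2(\Ja,\Ja)$ is the quotient space. The cocycles form the tangent space
to the scheme cut out by the Jordan identity, and the coboundaries form the
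tangent space to the orbit. Therefore $H^2(\Ja,\Ja)=0$ implies that $\Ja$ is
rigid; see~\cite{gerstenhaber,kashuba} or~\cite[Theorem~4.5]{BST}. We denote
by $\hat\Ja=\C1\oplus\Ja$ the Jordan algebra obtained by adjoining a unit.

\subsection{Main results}

The conjecture of Vergne~\cite{vergne} says that no nilpotent Lie algebra of
dimension greater than one is rigid among all Lie algebras. Hern\'andez,
Martin and Rodrigues~\cite{HMR1} discuss its Jordan analogue. They record that
no nilpotent rigid Jordan algebra is known, and they find a rigid Jordan
\emph{super}algebra which is solvable, though not nilpotent. The
classification in~\cite{KM4} gives no example in dimension $4$. Rigidity
\emph{within a variety of nilpotent algebras} does occur~\cite{KM5,BST}, but
it leaves room for deformations to algebras with idempotents. For Lie
algebras, counterexamples to the stronger conjecture of Grunewald and
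O'Halloran have recently appeared~\cite{GO}; they come in families and are
not rigid.

Let $\Jn$ be the commutative algebra with basis $x_i$, $y_j$, $u_{ij}$, $z$
($i,j=1,2$), whose nonzero products of basis vectors are
\begin{gather}
 x_iy_j=u_{ij},\qquad u_{11}u_{22}=z,\qquad u_{12}u_{21}=-z,\label{table1}\\
 x_1^2=x_2^2=y_1^2=y_2^2=z.\label{table2}
\end{gather}

\begin{thm}\label{main}
The algebra $\Jn$ is a nilpotent Jordan algebra, and
$H^2(\hat\Jn,\hat\Jn)=0$. Moreover, $\Jn$ is rigid in $\mathcal J_9$. Its
orbit closure is an irreducible component of dimension $75$ consisting of
nilpotent algebras.
\end{thm}

We turn to the converse of the cohomological criterion for rigidity. It fails
for complex Lie algebras by Richardson~\cite{richardson}, and for associative
algebras in positive characteristic by Gerstenhaber and Schack~\cite{GS}. For
Jordan algebras it is stated as an open problem in~\cite{HMR2}. That paper
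gives a rigid superalgebra with a nontrivial odd cohomology class, and leaves
open whether even classes can occur.

\begin{thm}\label{h2}
Let $\Js$ be a semisimple Jordan algebra, possibly zero. Then
$\Jb=\Jn\times\Js$ is rigid and $\dim H^2(\Jb,\Jb)=4$. In particular, for every
$n\geq9$ the scheme of $n$-dimensional Jordan algebras has a generically
non-reduced component.
\end{thm}

A \emph{soliton} is a critical point of the energy $E_n$, the square norm of
the moment map, and an orbit is \emph{distinguished} if it contains a soliton
(see subsection~\ref{sec:moment}). By~\cite[Theorems~1.2 and~1.6]{GKM}, all
semisimple orbits are distinguished, and so are all nonzero orbits in
dimension at most $4$, with one non-rigid exception. Our last result shows
that an open orbit need not be distinguished. Let $\Jn_0$ be the algebra
defined by~(\ref{table1}) alone.

\begin{thm}\label{soliton}
The orbit of $\Jn_0$ contains a soliton of type $(1<2<4;4,4,1)$ and energy
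$9/17$. The open orbit of $\Jn$ lies in the stratum of this soliton and is
not distinguished. The infimum of $E_9$ on it is $9/17$.
\end{thm}

The proof of Theorem~\ref{main} goes as follows. The derivation attached to
the soliton gives $x_i$ and $y_j$ degree $1$, $u_{ij}$ degree $2$, and $z$
degree $4$. We show that the second cohomology of $\hat\Jn_0$ is concentrated
in degrees $2$ and $-2$. The automorphism group has an open orbit on the part
of degree $2$, and~(\ref{table2}) is a point of this orbit. The algebra
$\Jn_0$ itself deforms to a simple algebra (Remark~\ref{m3}), but the
products~(\ref{table2}) obstruct every class of degree $-2$. The idea of
separating deformations according to their degree is familiar from the study
of elementary components of Hilbert schemes of points~\cite{IE,jelisiejew}.

\section{Preliminaries}

\subsection{The Jordan identity}

We refer to~\cite{mccrimmon} for basic facts about Jordan algebras. The full
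linearization of the Jordan identity reads
\begin{equation}\label{J}
 (ab)(cd)+(bc)(ad)+(ca)(bd)=c((ab)d)+a((bc)d)+b((ca)d).
\end{equation}
We call this equation $J(a,b,c;d)$, and denote its right-hand side by
$R(a,b,c;d)$. Since the left-hand side is symmetric in all four variables,
\begin{equation}\label{R}
 R(a,b,c;d)\ \mbox{is symmetric in $a$, $b$, $c$, $d$.}
\end{equation}
Below, (\ref{J}) and~(\ref{R}) are always applied to a deformed
product~(\ref{star}). Juxtaposition is reserved for the undeformed product.

For an idempotent $e$, the multiplication operator satisfies
$2L_e^3-3L_e^2+L_e=0$. The algebra is the direct sum of the eigenspaces for
$0$, $\frac12$ and $1$, and the eigenspaces for $0$ and $1$ are subalgebras
which annihilate each other.

\begin{lem}\label{unit}
Let $\Ja$, $\Ja'$ be unital Jordan algebras.
\begin{enumerate}
\item[(a)] If $\phi$ is a cocycle of $\Ja$ and $\phi(1,1)=0$, then
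$\phi(1,\Ja)=0$.
\item[(b)] If the second cohomology groups of $\Ja$ and $\Ja'$ vanish, then
so does that of $\Ja\times\Ja'$.
\end{enumerate}
\end{lem}

\Pf (a) The element $1$ is an idempotent for $*$, and multiplication by it is
$L=I+\eps\phi(1,\cdot)$. Hence $0=2L^3-3L^2+L=\eps\phi(1,\cdot)$.

(b) Given a cocycle of $\Ja\times\Ja'$, lift the unit of $\Ja$ to an
idempotent for $*$. Its eigenspaces are direct summands of
$(\Ja\times\Ja')[\eps]$, hence free $\C[\eps]$-modules. The eigenspace for
$\frac12$ vanishes modulo $\eps$, so it is zero. Thus the deformation is the
product of a deformation of $\Ja$ and one of $\Ja'$, and both are trivial.
\EPf

\subsection{Adjoining a unit}

The next result lets us pass from $\hat\Jn$ to $\Jn$. The cocycles $\phi_\ell$
in its proof are the Jordan counterparts of the infinitesimal translations
of a fat point, as in~\cite{IE,jelisiejew}.

\begin{prop}\label{hull}
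Let $\Jb$ be a Jordan algebra with $H^2(\hat\Jb,\hat\Jb)=0$. Then $\Jb$ is
rigid, and $H^2(\Jb,\Jb)\cong(\Jb/\Jb^2)^*$.
\end{prop}

\Pf A unital Jordan algebra has only finitely many unital homomorphisms to
$\C$, because each of them is the projection onto a one-dimensional factor
of the semisimple quotient. If $\chi$ is such a homomorphism and $D$ is a
derivation, it follows that $\chi\circ e^{tD}=\chi$ for all $t$, so
$\chi\circ D=0$. Hence, for any Jordan algebra $\Jb'$, the derivations of
$\hat\Jb'$ take values in $\Jb'$, and $\Der(\hat\Jb')\cong\Der(\Jb')$.

Put $n=\dim\Jb$. Adjoining a unit is a morphism
$\mathcal J_n\to\mathcal J_{n+1}$, and the orbit of $\hat\Jb$ is open. Therefore
\[ \Omega=\{\Jb'\in\mathcal J_n\;|\;\hat\Jb'\cong\hat\Jb\} \]
is open. Every member of $\Omega$ is isomorphic to the kernel of a unital
homomorphism $\hat\Jb\to\C$, so $\Omega$ is a finite union of orbits. They all
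have dimension $n^2-\dim\Der(\hat\Jb)$. Hence each of them is closed in
$\Omega$, and so each is open. This proves that $\Jb$ is rigid.

For $\ell\in\Jb^*$, let $f_\ell\in\mathrm{End}(\hat\Jb)$ be given by
$f_\ell(1)=0$ and $f_\ell(a)=\ell(a)1$ for $a\in\Jb$. Then
\[ \delta f_\ell(a,b)=\ell(a)b+\ell(b)a-\ell(ab)1\qquad(a,b\in\Jb). \]
This takes values in $\Jb$ exactly when $\ell(\Jb^2)=0$, and then it is a
cocycle $\phi_\ell$ of $\Jb$. We claim that $\ell\mapsto[\phi_\ell]$ is the
required isomorphism. Extend endomorphisms of $\Jb$ to $\hat\Jb$ by
$1\mapsto0$. If $\phi_\ell=\delta h$ with $h\in\mathrm{End}(\Jb)$, then
$f_\ell-h$ is a derivation of $\hat\Jb$, so $\ell=0$ by the first paragraph.
For surjectivity, extend a cocycle $\phi$ of $\Jb$ by $\phi(1,\cdot)=0$. This
amounts to adjoining a unit to $(\Jb[\eps],*)$, so we get a cocycle of
$\hat\Jb$. Write it as $\delta f$. Then $f(1)=\phi(1,1)=0$, so $f=f_\ell+h$
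with $\ell\in\Jb^*$ and $h\in\mathrm{End}(\Jb)$. Since $\phi$ takes values in
$\Jb$, we obtain $\ell(\Jb^2)=0$ and $\phi=\phi_\ell+\delta h$. \EPf

\subsection{A review of the moment map}\label{sec:moment}

The facts in this subsection are needed only for Theorem~\ref{soliton}. They
are taken from~\cite[\S\S1, 3, 6]{GKM}, which builds
on~\cite{kirwan,ness,lauret}. Fix a Hermitean product on $\C^n$ with
orthonormal basis $e_1,\ldots,e_n$. For $0\neq\mu\in\mathcal J_n$, with
structure constants $\mu_{ij}^k$, put $||\mu||^2=\sum_{ijk}|\mu_{ij}^k|^2$ and
\begin{equation}\label{M}
 M_\mu=\sum_i\left(L_{e_i}L_{e_i}^*-2L_{e_i}^*L_{e_i}\right),\qquad
 m(\mu)=\frac{M_\mu}{||\mu||^2}.
\end{equation}
The energy is $E_n(\mu)=||m(\mu)||^2$. The algebra $\mu$ is a soliton exactly
when $M_\mu=cI+D$ for some $c<0$ and some Hermitean derivation $D$, and then
$\Tr(M_\mu D)=0$. The \emph{type} of the soliton lists the eigenvalues of $D$,
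scaled to coprime integers, followed by their multiplicities.

The negative gradient flow of $E_n$ divides the nonzero algebras into finitely
many $G$-invariant strata $S_\beta$. They are indexed by the values
$\beta=\mathrm{diag}(\beta_1\leq\cdots\leq\beta_n)$ of $m$ at solitons, and
$E_n\geq||\beta||^2$ on $S_\beta$. Finally, if $\mu\neq0$ satisfies
\begin{equation}\label{W}
 \beta_k-\beta_i-\beta_j\geq||\beta||^2\quad\mbox{whenever $\mu_{ij}^k\neq0$},
\end{equation}
then $\mu$ lies in $S_\beta$ or in a stratum $S_{\beta'}$ with
$||\beta'||>||\beta||$.

\section{A family of nilpotent Jordan algebras}

Let $X$ and $Y$ be the planes with bases $x_1,x_2$ and $y_1,y_2$, equipped with
the alternating forms given by $[x_1,x_2]=[y_1,y_2]=1$. Put
\[ V=X\oplus Y,\qquad U=X\otimes Y,\qquad u_{ij}=x_i\otimes y_j. \]
From now on, the letters $x$, $y$, $v$, $u$, with or without primes, denote
elements of $X$, $Y$, $V$, $U$, respectively. The formula
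\[ b(x\otimes y,x'\otimes y')=[x,x'][y,y'] \]
defines a nondegenerate symmetric bilinear form on $U$. For $x\neq0$, the
plane $x\otimes Y$ is its own orthogonal space.

Given a pair $q=(q_X,q_Y)$ of symmetric bilinear forms on $X$ and $Y$, define
a commutative algebra $\Jn_q=V\oplus U\oplus\C z$ by
\begin{gather*}
 xy=x\otimes y,\qquad uu'=b(u,u')z,\qquad VU=0,\qquad z\Jn_q=0,\\
 xx'=q_X(x,x')z,\qquad yy'=q_Y(y,y')z.
\end{gather*}
For $q=0$ this is the algebra $\Jn_0$ of the introduction. When both forms
are given by the identity matrix, it is $\Jn$. The construction is symmetric
in $X$ and $Y$.

\begin{lem}\label{jordan}
Each $\Jn_q$ is a nilpotent Jordan algebra.
\end{lem}

\Pf Let $a$ and $a'$ have $V$-components $x+y$ and $x'+y'$. Modulo $\C z$ we
have $a^2\equiv2xy$ and $aa'\equiv xy'+x'y$. Since $[x,x]=[y,y]=0$, this gives
$a^2(aa')=0$. Also $a^2a'\in\C z$, so $a(a^2a')=0$. Thus the Jordan identity
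holds. Give $V$, $U$ and $z$ the degrees $1$, $2$ and $4$. A product of elements
of degrees $i$ and $j$ has only components of degree at least $i+j$. Hence all
products of five elements vanish. \EPf

\medskip

We keep these degrees, and give the unit degree $0$. A linear or bilinear map
has \emph{degree} $k$ if it raises the total degree by $k$. Then $\hat\Jn_0$ is
a graded algebra, and the product of $\hat\Jn_q$ is that of $\hat\Jn_0$ plus a
term $\psi_q$ of degree $2$ which is linear in $q$. By Lemma~\ref{jordan},
$\psi_q$ is a cocycle of $\hat\Jn_0$. We write $\delta_0$ and $\delta$ for the
coboundary operators of $\hat\Jn_0$ and $\hat\Jn$.

\begin{lem}\label{der}
\begin{enumerate}
\item[(a)] Every $\psi_q$ is a coboundary of $\hat\Jn$.
\item[(b)] $\Der(\Jn)$ has dimension $6$, and all its elements have trace zero.
\end{enumerate}
\end{lem}

\Pf For $2\times2$ matrices $A$ and $B$, let $f_{A,B}$ act as $0$ on $1$, as $A$
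on $X$, as $B$ on $Y$, as $A\otimes I+I\otimes B$ on $U$, and as
$s=\Tr A+\Tr B$ on $z$. This is a derivation of $\hat\Jn_0$, and
$\delta f_{A,B}=\psi_q$, where
\[ q_X=A+A^t-sI,\qquad q_Y=B+B^t-sI. \]
Note that $\Tr q_X=-2\Tr B$ and $\Tr q_Y=-2\Tr A$. Hence $q=0$ if and only if
$A$ and $B$ are skew-symmetric. The map $(A,B)\mapsto q$ thus has rank $8-2=6$,
so it is onto. This proves~(a).

A derivation $D$ of $\Jn$ preserves $\Jn^2=U\oplus\C z$, its square $\C z$, and
its annihilator $V\oplus\C z$. Since $2xD(x)=D(x^2)\in\C z$, we get
$D(X)\subset X\oplus\C z$, and similarly for $Y$. Every linear map $V\to\C z$,
extended by zero, is a derivation. After subtracting one of these, $D$
preserves $X$ and $Y$. The Leibniz rule then gives $D=f_{A,B}$, and $A$ and $B$
are skew-symmetric by the above. Hence $\dim\Der(\Jn)=4+2$, and all
derivations are traceless. \EPf

\begin{rmk}\label{m3}
Consider the simple Jordan algebra of all $3\times3$ matrices, with product
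$a\circ a'=\frac12(aa'+a'a)$. It is generated by $x_i=E_{i3}$ and $y_j=E_{3j}$.
Filter it by the length of products of these generators. We have
$X\circ X=Y\circ Y=0$ and $V\circ(X\circ Y)\subset V$, and $X\circ Y$ consists of
the block matrices $\mathrm{diag}(A,\Tr A)$. Modulo $X\circ Y$, the square of
such a matrix is $2\det(A)E_{33}$. Hence the associated graded algebra is
$\Jn_0$. So $\Jn_0$ lies on the component of this simple algebra, as well as on
the component of Theorem~\ref{main}.
\end{rmk}

\section{The cocycles of the graded algebra}

In this section, juxtaposition denotes the product of $\hat\Jn_0$. Our goal is
Proposition~\ref{graded}, which says that only the degrees $2$ and $-2$ can
contribute to the second cohomology.

\subsection{Reduced cocycles}

Call a cocycle $\phi$ of $\hat\Jn_0$ \emph{reduced} if
\[ \phi(1,1)=0,\qquad\phi(X,Y)=0,\qquad\phi(u_{11},u_{22})=0. \]
Given any cocycle $\phi$, define $f$ by $f(1)=\phi(1,1)$, $f(V)=0$,
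$f(xy)=-\phi(x,y)$ and
\[ f(z)=f(u_{11})u_{22}+u_{11}f(u_{22})-\phi(u_{11},u_{22}). \]
Then $\phi-\delta_0f$ is reduced. If $\phi$ has degree $k$, then so does $f$.

For a reduced cocycle, let $P$ be its restriction to $X\times X$ and
$Y\times Y$, and let $T$ be its restriction to $V\times U$. Thus
\begin{gather*}
 x*y=xy,\qquad v*u=\eps T(v,u),\\
 x*x'=\eps P(x,x'),\qquad y*y'=\eps P(y,y').
\end{gather*}

\begin{lem}\label{determined}
A reduced cocycle with $P=0$ and $T=0$ is zero.
\end{lem}

\Pf By Lemma~\ref{unit}(a), $1$ is the unit for $*$. By hypothesis
$X*X=Y*Y=V*U=0$. It remains to compute $U*U$ and the products with $z$.

The equation $J(x,x,y;y')$ reduces to $2(xy)*(xy')=0$. Symmetrically,
$(xy)*(x'y)=0$. So $(xy)*(x'y')$ is alternating in $x,x'$ and in $y,y'$. Since
$u_{11}*u_{22}=z$, we obtain $u*u'=b(u,u')z$.

Next, $J(x,x,y;u)$ reduces to $0=2b(xy,u)\,x*z$. Hence $X*z=0$, and
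symmetrically $Y*z=0$. The equation $J(x,y,u;u')$ reduces to
\[ b(u,u')\,(xy)*z=b(xy,u')\,u*z. \]
Given $u$, choose $u'\neq0$ orthogonal to $u$, and then $x$, $y$ with
$b(xy,u')\neq0$. This shows that $U*z=0$. Finally, if $b(u,u)=1$, then
$J(u,u,u;u)$ gives $z*z=u*(z*u)=0$. \EPf

\medskip

We also need reduced coboundaries. Extend a linear map $g:V\to\hat\Jn_0$ to an
endomorphism of $\hat\Jn_0$ by
\[ g(1)=0,\quad g(xy)=g(x)y+xg(y),\quad g(z)=g(u_{11})u_{22}+u_{11}g(u_{22}). \]
If $g$ has degree $k$ on $V$, then so does its extension. The cocycle
$\delta_0g$ is reduced, and its restrictions are given by
\begin{equation}\label{cob}
\begin{gathered}
 P(x,x)=2xg(x),\qquad P(y,y)=2yg(y),\\
 T(v,xy)=g(v)(xy)+v\bigl(g(x)y+xg(y)\bigr).
\end{gathered}
\end{equation}

\subsection{Degrees other than $2$ and $-2$}

\begin{prop}\label{graded}
A cocycle of $\hat\Jn_0$ of degree $k\neq\pm2$ equals $\delta_0f$ for some $f$
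of degree $k$. A reduced cocycle of degree $2$ equals $\psi_q$ for some $q$.
\end{prop}

\Pf We may assume that the cocycle $\phi$ is reduced. The values of $P$ have
degree $k+2$, and those of $T$ have degree $k+3$. They lie in the following
spaces:
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
k&-3&-2&-1&0&1&2\\ \hline
P&0&\C1&V&U&0&\C z\\
T&\C1&V&U&0&\C z&0\\ \hline
\end{array}
\]
For all other $k$, both maps vanish, and $\phi=0$ by Lemma~\ref{determined}.
For $k=2$, the same lemma gives $\phi=\psi_q$. This leaves $k=1,0,-1,-3$.

The coefficients of $\eps$ in $J(x,x,x;y)$, $J(x,x,u;v)$ and $J(x,y,u;x')$
yield, respectively,
\begin{gather}
 P(x,x)(xy)=x\bigl(P(x,x)y\bigr),\label{e1}\\
 2T(x,u)(xv)=u\bigl(P(x,x)v\bigr)+2x\bigl(T(x,u)v\bigr),\label{e2}
\end{gather}
and
\begin{multline}\label{e3}
 T(x',u)(xy)+T(x,u)(x'y)\\
 =u\,T(x',xy)+x\bigl(T(y,u)x'\bigr)+y\bigl(T(x,u)x'\bigr).
\end{multline}
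They also hold with $X$ and $Y$ interchanged. We shall use the following fact:
a homogeneous quadratic map $p:X\to X$ with $[p(x),x]=0$ for all $x$ has the
form $p(x)=\ell(x)x$ with $\ell$ linear. Indeed, in coordinates $\xi_1,\xi_2$
the hypothesis reads $\xi_2p_1=\xi_1p_2$, so $\xi_1$ divides $p_1$.

\smallskip

\emph{Degree $1$.} Since $b$ is nondegenerate, there is a linear map
$g:V\to U$ with $T(v,u)=g(v)u$. By~(\ref{cob}) and $VU=0$, the cocycles $\phi$
and $\delta_0g$ have the same $P$ and $T$. So they are equal by
Lemma~\ref{determined}.

\smallskip

\emph{Degree $0$.} The right-hand side of~(\ref{e1}) vanishes. So $P(x,x)$ is
orthogonal to $x\otimes Y$, and hence belongs to $x\otimes Y$. Applying the fact
above to the coefficients of $y_1$ and $y_2$, we get $P(x,x)=2xg(x)$ for a linear
map $g:X\to Y$. Similarly $P(y,y)=2yg(y)$ for a linear map $g:Y\to X$. Again
$\phi=\delta_0g$.

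\smallskip

\emph{Degree $-1$.} Now $T$ takes values in $U$. Therefore the last term
of~(\ref{e2}) and the last two terms of~(\ref{e3}) vanish. Putting $v=x'$
in~(\ref{e2}) gives $u(P(x,x)x')=0$ for all $u$ and $x'$, so $P(x,x)\in X$.
Putting $v=y$ gives
\begin{equation}\label{e4}
 2T(x,u)(xy)=u\bigl(P(x,x)y\bigr).
\end{equation}
Polarize~(\ref{e4}) in $x$ and compare with~(\ref{e3}). Since $b$ is
nondegenerate, we obtain
\begin{equation}\label{e5}
 T(x',xy)=P(x,x')y.
\end{equation}
With $u=xy'$, equation~(\ref{e4}) now becomes
\[ 2[P(x,x),x]\,[y',y]=[x,P(x,x)]\,[y',y]. \]
Hence $[P(x,x),x]=0$. The same argument applies to $Y$, so there is
$\ell\in V^*$ with $P(x,x)=2\ell(x)x$ and $P(y,y)=2\ell(y)y$. Let
$g(v)=\ell(v)1$. The reduced cocycle $\phi-\delta_0g$ has degree $-1$ and $P=0$.
By~(\ref{e5}) and its analogue for $Y$, it also has $T=0$. Thus
$\phi=\delta_0g$.

\smallskip

\emph{Degree $-3$.} Write $T(v,u)=\tau(v,u)1$. Equation~(\ref{e3}) simplifies to
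$\tau(x',u)\,xy=\tau(x',xy)\,u$. Choosing $xy\notin\C u$ shows that
$\tau(X,U)=0$. Similarly $\tau(Y,U)=0$, so $\phi=0$. \EPf

\section{Rigidity}

\subsection{The obstruction in degree $-2$}

Write a cocycle of $\hat\Jn$ as a sum $\phi=\phi_k+\phi_{k+1}+\cdots$, where
$\phi_j$ has degree $j$. The products of $\hat\Jn$ and $\hat\Jn_0$ differ by a
term of positive degree. Hence the component of degree $k$ of the cocycle
equation says that $\phi_k$ is a cocycle of $\hat\Jn_0$. For the same reason, if
$f$ has degree $k$, then
\begin{equation}\label{lead}
 \delta f=\delta_0f+(\mbox{a term of degree $k+2$}).
\end{equation}
The following proposition is the key step of the proof.

\begin{prop}\label{obstruction}
Let $\phi=\phi_{-2}+\phi_{-1}+\cdots$ be a cocycle of $\hat\Jn$ such that
$\phi_{-2}$ is reduced. Then $\phi_{-2}=0$.
\end{prop}

\Pf Let $P$ and $T$ be the restrictions of $\phi_{-2}$. They take values in
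$\C1$ and $V$, respectively. Write $P(x,x)=t(x)1$, and write $x^2=Q(x)z$ in
$\Jn$, so that $Q$ is a nonzero quadratic form on $X$. Since $\phi$ lowers
degrees by at most $2$, we have
\begin{equation}\label{deg}
 \phi(z,z)=0,\qquad\phi(V,z)\subset\C z,\qquad\phi(x,x)\in t(x)1+\Jn.
\end{equation}
Recall also that $\Jn^2=U\oplus\C z$ and $V\Jn^2=0$.

\smallskip

\emph{Step 1: $P=0$.} We work with $\hat\Jn$ and $\phi$. The coefficient of
$\eps$ in $(x*x)*(x*x)=x*(x*(x*x))$ gives
\[ \phi(x^2,x^2)+2x^2\phi(x,x)
 =\phi(x,x^3)+x\,\phi(x,x^2)+x\bigl(x\,\phi(x,x)\bigr). \]
By~(\ref{deg}) and $x^3=0$, the left-hand side is $2t(x)Q(x)z$ and the
right-hand side is $t(x)Q(x)z$. Hence $t=0$. The same argument applies to $Y$.

\smallskip

\emph{Step 2: the form of $T$.} In this step we work with $\hat\Jn_0$ and its
cocycle $\phi_{-2}$. Since $P=0$, we have
\[ R(x,x,x';y)=0,\qquad R(x,x,y;x')=2\eps\,x\,T(x',xy). \]
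By~(\ref{R}), $x\,T(x',xy)=0$. Hence $T(X,U)\subset X$, and symmetrically
$T(Y,U)\subset Y$. Next,
\begin{align*}
 R(y,y,x;x')&=2\eps\,y\,T(x',xy),\\
 R(x,x',y;y)&=\eps\bigl(x\,T(y,x'y)+x'\,T(y,xy)\bigr).
\end{align*}
By~(\ref{R}) again, the following equation holds in $X\otimes Y$:
\[ 2\,T(x',xy)\otimes y=x\otimes T(y,x'y)+x'\otimes T(y,xy). \]
It follows that
\begin{equation}\label{shape}
 T(x',xy)=T(x,x'y),\qquad T(x,xy)\in\C x.
\end{equation}

\smallskip

\emph{Step 3: $T=0$.} We return to $\hat\Jn$ and $\phi$. For elements of $V$ we
have
\[ (v*v')*v''=\eps\bigl(\phi(vv',v'')+\phi(v,v')v''\bigr). \]
Since $\phi_{-2}$ is reduced and $P=0$, we have $\phi(v,v')\in\Jn$. Together
with~(\ref{deg}), this gives
\[ (x*x)*v\equiv0,\qquad(x*y)*v\equiv\eps\,T(v,xy)\pmod{\eps\Jn^2}. \]
As $V\Jn^2=0$, we deduce
\[ R(x,x,x;y)=0,\qquad R(x,x,y;x)=2\eps\,x\,T(x,xy). \]
Therefore $x\,T(x,xy)=0$, where the product is now that of $\Jn$.
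By~(\ref{shape}), $T(x,xy)$ is a multiple of $x$, so it vanishes whenever
$Q(x)\neq0$. By continuity it vanishes for all $x$. The symmetry
in~(\ref{shape}) and polarization now give $T(X,U)=0$. Similarly $T(Y,U)=0$.

Lemma~\ref{determined} finishes the proof. \EPf

\subsection{Proofs of Theorems~\ref{main} and~\ref{h2}}

Let $\phi=\phi_k+\phi_{k+1}+\cdots$ be a cocycle of $\hat\Jn$. We claim that it
is cohomologous to a cocycle all of whose components have degree greater than
$k$. By~(\ref{lead}), we may assume that $\phi_k$ is reduced. There are three
cases.
\begin{enumerate}
\item[(i)] If $k\neq\pm2$, then $\phi_k=\delta_0f$ with $f$ of degree $k$, by
Proposition~\ref{graded}. We subtract $\delta f$.
\item[(ii)] If $k=-2$, then $\phi_k=0$ by Proposition~\ref{obstruction}.
\item[(iii)] If $k=2$, then $\phi_k=\psi_q$ by Proposition~\ref{graded}. This is
a coboundary of $\hat\Jn$ by Lemma~\ref{der}(a), and we subtract it.
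\end{enumerate}
This proves the claim. Only finitely many degrees occur, so
$H^2(\hat\Jn,\hat\Jn)=0$.

By Proposition~\ref{hull}, $\Jn$ is rigid. By Lemma~\ref{der}(b), its orbit has
dimension $81-6=75$. The vanishing of all products of five elements is a closed
condition, so it holds on the orbit closure. Theorem~\ref{main} is proved.

Now let $\Js$ be semisimple and $\Jb=\Jn\times\Js$. We have $H^2(\Js,\Js)=0$,
since $(\Js[\eps],*)$ splits over its radical $\eps\Js$ by the Wedderburn
principal theorem~\cite{penico}. As $\Js$ is unital,
$\hat\Jb\cong\hat\Jn\times\Js$. Hence $H^2(\hat\Jb,\hat\Jb)=0$ by
Lemma~\ref{unit}(b). Proposition~\ref{hull} shows that $\Jb$ is rigid and that
\[ H^2(\Jb,\Jb)\cong(\Jb/\Jb^2)^*\cong V^*. \]
So, at every point of the open orbit of $\Jb$, the dimension of the tangent
space to the scheme exceeds the dimension of the orbit by $4$. The orbit is a
smooth variety, and therefore the scheme is non-reduced at all these points.
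Taking $\Js=\C^{n-9}$ completes the proof of Theorem~\ref{h2}.

\section{The stratum of the open orbit}

In this section we prove Theorem~\ref{soliton}. Declare the basis
\[ x_1,\ x_2,\ y_1,\ y_2,\ u_{11},\ u_{12},\ u_{21},\ u_{22},\ \sqrt{5/7}\,z \]
to be orthonormal, and let $\mu_q\in\mathcal J_9$ be the product of $\Jn_q$.
For $\mu_0$, the matrix of multiplication by a basis vector has at most one
nonzero entry in each row and in each column. Hence $M_{\mu_0}$ is diagonal.
By~(\ref{M}), its eigenvalues on $V$, $U$ and $\C z$ are
\[ -2\cdot2=-4,\qquad2-2\cdot\tfrac75=-\tfrac45,\qquad4\cdot\tfrac75=\tfrac{28}5. \]
Thus $M_{\mu_0}=-\frac{36}5I+\frac{16}5\Delta$, where $\Delta$ is the derivation
with eigenvalues $1$, $2$, $4$ given by the grading. So $\mu_0$ is a soliton of
type $(1<2<4;4,4,1)$. Since $||\mu_0||^2=68/5$, we get
\[ \beta:=m(\mu_0)=\tfrac1{17}\,\mathrm{diag}(-5,-5,-5,-5,-1,-1,-1,-1,7) \]
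and $E_9(\mu_0)=||\beta||^2=9/17$.

To find the stratum of $\Jn$, we follow the argument used for the algebra
$\Ja_{4,63}$ in~\cite[\S7]{GKM}. Let $q$ be the pair with $\Jn_q=\Jn$. The number
$\beta_k-\beta_i-\beta_j$ equals $9/17$ for the products~(\ref{table1}), and $1$
for the products~(\ref{table2}). So $\mu_q$ satisfies~(\ref{W}). On the other
hand, $t^\Delta\cdot\mu_q=\mu_{t^2q}$ tends to $\mu_0$ as $t\to0$. Hence $E_9$
takes values arbitrarily close to $9/17$ on the orbit of $\mu_q$. This excludes
the strata with $||\beta'||>||\beta||$. Therefore $G\cdot\mu_q\subset S_\beta$,
and the infimum of $E_9$ on this orbit is $9/17$.

Finally, suppose that $\nu\in G\cdot\mu_q$ is a soliton, with $M_\nu=cI+D$. By
Lemma~\ref{der}(b), $\Tr D=0$. Hence $0=\Tr(M_\nu D)=\Tr D^2$, and $D=0$ because
$D$ is Hermitean. So $M_\nu=cI$ is negative definite. But $\nu$ has a nonzero
element $w$ in its annihilator, and~(\ref{M}) gives
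$\langle M_\nu w,w\rangle=\sum_i||L_{e_i}^*w||^2\geq0$. This contradiction proves
Theorem~\ref{soliton}.

\section{Open problems}

We have not shown that $9$ is the least possible dimension in either
Theorem~\ref{main} or Theorem~\ref{h2}.

\begin{quest}
Is there a rigid Jordan algebra of dimension between $5$ and $8$ which is
nilpotent, or which has nonzero second cohomology?
\end{quest}

The definition of $\Jn_q$ makes sense for any two symplectic vector spaces $X$
and $Y$. However, Lemma~\ref{der}(a) depends on their being planes. In higher
dimensions, a pair consisting of a symplectic form and a quadratic form has
continuous invariants, even up to rescaling of both forms.

\begin{quest}
Are there rigid nilpotent Jordan algebras of arbitrarily large dimension?
\end{quest}

In our proof, the deformations of negative degree are obstructed by the
products~(\ref{table2}), and these same products destroy the grading of the
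soliton.

\begin{quest}
Can a rigid nilpotent Jordan algebra be graded by the positive integers? Can
its orbit be distinguished?
\end{quest}

\end{document}
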